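\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Real Twisted Cubics and their Common Secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two general twisted cubics in 3-space have ten common secant lines. If the curves are real, then a real secant meets each of them either in two real points or in two conjugate points. Counting the secants by type leaves 161 conceivable outcomes. We show that exactly 144 of them occur. The other 17 are excluded by the topology of real plane sextics. This solves a problem posed by Aslam, Faust, Hauenstein, Lopez Garcia, Kagy, Regan, Wampler and Zhang.
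\end{abstract}

\section{Introduction}

We study the lines in $\PP^3$ that meet each of two real twisted cubic curves $C_1$ and $C_2$ twice. The secants of $C_i$, together with its tangents, form a surface $\Sigma_i\simeq\PP^2$ in the four-dimensional Grassmannian of lines. Every point outside $C_i$ lies on exactly one line of $\Sigma_i$. For a general pair of curves, $\Sigma_1\cap\Sigma_2$ consists of ten lines, none of them tangent to either curve. This count goes back to Cremona; see \cite[Chapter 3]{EH}. By a \emph{common secant} we mean a line that meets each curve in two distinct points.

A real common secant is \emph{totally real} if both pairs of points are real. It is \emph{partially real} if one pair is real and the other is complex conjugate, and it is \emph{minimally real} if both pairs are complex conjugate. We write $n_t,n_p,n_m$ for the numbers of secants of these three types. A triple $(n_t,n_p,n_m)$ of nonnegative integers is \emph{admissible} if its sum is even and at most ten. There are $161$ admissible triples. A triple is \emph{realizable} if it occurs for a real pair with exactly ten complex common secants.

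These notions were introduced by Aslam et al.\ \cite{AFH}. By certified numerical computation they realized $128$ triples, including all those of sum at most eight except $(1,0,7)$ and $(1,1,6)$ \cite[Theorem 1.6]{AFH}. They found no example with ten real secants and $n_t\le 1$. In \cite[Problem 5.1]{AFH} they asked for the full list of realizable triples, and they expected the $33$ missing ones to occur. It turns out that $16$ of these occur and $17$ do not.

\begin{theorem}\label{thm:main}
An admissible triple $(n_t,n_p,n_m)$ is realizable unless
\begin{equation}\label{eq:forbidden}
n_t+n_p+n_m=10,\qquad n_t\le 1,\qquad n_m\ge 2.
\end{equation}
None of the $17$ triples in \eqref{eq:forbidden} is realizable. In particular, the largest possible number of minimally real secants among the ten is eight.
\end{theorem}

The paper has the following plan. In Section~2 we view the common secants as the nodes of a rational plane sextic, and we exclude \eqref{eq:forbidden} using the Gudkov--Rokhlin congruence. In Section~3 we let the two curves approach each other. Their common secants then become the $2$-cycles of a rational map of degree five. Two special maps yield all triples of sum ten with $n_t\ge2$, as well as $(1,0,7)$ and $(1,1,6)$. Section~4 obtains the last four triples from curves with a common symmetry, and it completes the proof of Theorem~\ref{thm:main}. Section~5 lists some open questions. All new computations can be checked by hand.

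\section{Ten Nodes in the Plane}

We begin with a lemma that lets us move between special and general pairs.

\begin{lemma}\label{lem:stable}
Let $(C_1,C_2)$ be a real pair such that $\Sigma_1\cap\Sigma_2$ has ten distinct isolated points that are common secants. Then it has no other isolated points. Every general real pair close to $(C_1,C_2)$ has the same triple $(n_t,n_p,n_m)$ as these ten lines.
\end{lemma}

\begin{proof}
An isolated intersection point of two surfaces in a complex fourfold survives small perturbations. A general pair has only ten intersection points. So there is no eleventh isolated point, and each of the ten lines deforms to exactly one line. By uniqueness, real lines deform to real lines. Non-real lines stay non-real. The type of a real secant is given by the signs of two nonzero discriminants, so it is preserved.
\end{proof}

If a pair has exactly ten common secants, then these are isolated in $\Sigma_1\cap\Sigma_2$. To exclude a triple, it therefore suffices to consider general pairs. For the rest of this section, $(C_1,C_2)$ is a general real pair whose ten common secants are all real. In particular, $C_1\cap C_2=\emptyset$.

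Choose real coordinates in which $C_1$ is parametrized by $(1:z:z^2:z^3)$. The secant of $C_1$ through the roots of $q=z^2-sz+p$ is the line $\ell(q)$ defined by
\begin{equation}\label{eq:f}
f_1=x_2-sx_1+px_0,\qquad f_2=x_3-sx_2+px_1 .
\end{equation}
The curve $C_2$ is parametrized by four real cubics $x_0(w),\ldots,x_3(w)$. Substituting them, we regard $f_1$ and $f_2$ as cubics in $w$. They are the images of $q$ and $zq$ under the linear isomorphism
\[
G:\RR[z]_{\le3}\to\RR[w]_{\le3},\qquad z^i\mapsto x_i(w).
\]
We may assume that no common secant passes through the points $z=\infty$ or $w=\infty$. The $k$-th common secant is then given by real monic quadrics $q_k(z)$ and $r_k(w)$, with
\[
G(q_k)=r_k\,l_1,\qquad G(zq_k)=r_k\,l_2 ,\qquad l_1,l_2\in\RR[w]_{\le 1}.
\]
We set $\kappa_k=\Res(l_1,l_2)$. This real number is nonzero because $G$ is invertible.

The resultant of two quadrics $q,q'$ is the determinant of $q,zq,q',zq'$. Applying $G$, we find
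\begin{equation}\label{eq:res}
\det(G)\,\Res(q_j,q_k)=\kappa_j\kappa_k\,\Res(r_j,r_k).
\end{equation}
Both sides are nonzero for $j\neq k$. Indeed, a point on two distinct common secants would lie on both curves. The resultant of two coprime real monic quadrics is negative exactly when all four roots are real and the two pairs interlace.

\begin{lemma}\label{lem:signs}
If $n_m\ge2$ and $n_t\le1$, then $\kappa_1,\ldots,\kappa_{10}$ have the same sign, and no two of the quadrics $r_k$ have interlacing real roots.
\end{lemma}

\begin{proof}
Let the first two secants be minimally real, and let $k\geq 3$. By \eqref{eq:res}, the numbers $\kappa_1\kappa_2$, $\kappa_1\kappa_k$ and $\kappa_2\kappa_k$ all have the sign of $\det(G)$. Their product is positive. Hence $\det(G)>0$, and all $\kappa_k$ have the same sign. Now \eqref{eq:res} shows that $\Res(q_j,q_k)$ and $\Res(r_j,r_k)$ have the same sign for all $j\ne k$. Since $n_t\le1$, one of $q_j,q_k,r_j,r_k$ has non-real roots. So both resultants are positive.
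\end{proof}

We next recall the classical passage from a pair of twisted cubics to a rational plane sextic; see Coble \cite{Coble}. A point $x\notin C_1$ lies on the line $\ell(h_0z^2-h_1z+h_2)$, where
\[
(h_0,h_1,h_2)=(x_0x_2-x_1^2,\;\; x_0x_3-x_1x_2,\;\; x_1x_3-x_2^2).
\]
Restricting to $C_2$ gives a morphism $S:\PP^1\to\PP^2$, defined by three sextics without common zero. Two distinct points of $C_2$ have the same image exactly when they span a common secant. Thus $S$ is birational onto a plane sextic, with two branches at each of the ten points $q_k$. The arithmetic genus of a plane sextic is ten. Hence these points are ordinary nodes, and there are no other singularities.

The resultant $\Res_w(f_1,f_2)$, homogenized in the coefficients of $q$, is a ternary form $F$ of degree six. It vanishes exactly on our sextic, so it is the equation of that curve. The real locus of $F$ consists of the immersed circle $S(\PP^1_\RR)$ and some isolated nodes. The node $q_k$ is a crossing if $r_k$ has real roots, and it is isolated otherwise. The next lemma gives the sign of $F$ near a node.

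\begin{lemma}\label{lem:hessian}
Let $w,w'$ be the roots of $r_k$. Let $\tau,\tau'$ be the velocity vectors of $S$ at $w,w'$, in the affine coordinates $(s,p)$. Up to terms of order three in $(a,a')$,
\[
F(q_k+a\tau+a'\tau')\;=\;\kappa_k\,h_0(w)\,h_0(w')\left(\frac{\det(\tau,\tau')}{w-w'}\right)^{2} aa'.
\]
\end{lemma}

\begin{proof}
Write $r=r_k$. For cubics $\delta_1,\delta_2$, the lowest order term of $\Res(rl_1+\delta_1,\,rl_2+\delta_2)$ is
\[
\Res(l_1,l_2)\,D(w)\,D(w'),\qquad\text{where } D=l_1\delta_2-l_2\delta_1 .
\]
To see this for general $l_1$, and hence for all $l_1$, evaluate the second cubic at the three roots of the first. To leading order, the values at the two roots near $w,w'$ are those of $D/l_1$. The third value, times the cube of the leading coefficient of $l_1$, is $l_1(w)l_1(w')\Res(l_1,l_2)$.

By \eqref{eq:f}, a displacement $\xi$ of $(s,p)$ gives $(\delta_1,\delta_2)^T=M\xi$, where
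\[
M=\begin{pmatrix}-x_1&x_0\\-x_2&x_1\end{pmatrix},\qquad \det (M)=h_0 .
\]
Differentiating the equations $f_1=f_2=0$ along the branch at $w$, we obtain
\[
M(w)\,\tau=-r'(w)\,\bigl(l_1(w),l_2(w)\bigr)^T .
\]
Therefore $D(w)=-h_0(w)\det(\tau,\xi)/r'(w)$, and likewise for $w'$. It remains to substitute $\xi=a\tau+a'\tau'$ and $r'(w)r'(w')=-(w-w')^2$.
\end{proof}

We use two classical facts about real plane curves. By Brusotti's theorem \cite{Brusotti}, a real nodal curve has smooth real perturbations whose equations take any prescribed signs at the real nodes. The second fact concerns smooth real curves of degree $2k$ with the maximal number $(2k-1)(k-1)+1$ of ovals. An oval is \emph{even} or \emph{odd} according to the parity of the number of ovals that surround it. The Gudkov--Rokhlin congruence \cite{Rokhlin} states that
\begin{equation}\label{eq:gudkov}
\#\{\text{even ovals}\}-\#\{\text{odd ovals}\}\;\equiv\; k^2 \pmod 8 .
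\end{equation}

\begin{proposition}\label{prop:obstruction}
No triple satisfying \eqref{eq:forbidden} is realizable.
\end{proposition}

\begin{proof}
Suppose that $n_m\ge2$ and $n_t\le 1$, so that Lemma~\ref{lem:signs} applies.

We first show that $h_0(w)h_0(w')>0$ at every node. This is clear if $w'=\overline w$. Let $w,w'$ be real. They cut $\PP^1_\RR$ into two arcs, whose images under $S$ are loops in $\PP^2_\RR$. The product of these loops is contractible, because $S$ has even degree. If $h_0(w)h_0(w')<0$, then the values of $(h_0,h_1,h_2)$ at $w$ and $w'$ are negatively proportional, so both loops are non-contractible. Since no other pair of roots interlaces $\{w,w'\}$, the loops meet only at the node. There they bound opposite quadrants, and rounding their corners makes them disjoint. This is impossible, since any two non-contractible loops in $\PP^2_\RR$ intersect.

The quotient $\det(\tau,\tau')/(w-w')$ in Lemma~\ref{lem:hessian} is real for both kinds of nodes. After replacing $F$ by $-F$ if necessary, its quadratic part at every node is thus a positive multiple of $aa'$. At an isolated node, real points have $a'=\overline a$, so $F$ has a strict local minimum. At a crossing, $F$ is positive in the quadrant between the two outgoing directions and in the opposite quadrant.

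By Brusotti's theorem, there is a smooth real sextic $\widetilde F$ near $F$ that is negative at the isolated nodes and positive at the crossings. Let $c$ be the number of crossings. The isolated nodes give $10-c$ small ovals. At each crossing, the two positive quadrants are joined by a neck, so the smoothing respects the orientation of $S(\PP^1_\RR)$. As the pairs of parameters do not interlace, each of these $c$ smoothings splits one circle into two. We obtain $c+1$ circles. Hence $\widetilde F$ has eleven ovals.

We claim that $\{\widetilde F>0\}$ is connected. Add to this set the closed discs bounded by the small ovals. Every component of the enlarged set lies on the positive side of one of the $c+1$ circles. The necks join all these positive sides, because $S(\PP^1_\RR)$ is connected. So the enlarged set is connected, and it stays connected when the discs are removed.

All eleven ovals therefore bound one region. Either none of them surrounds another, or one of them surrounds ten empty ovals. The left side of \eqref{eq:gudkov} is $11$ in the first case and $-9$ in the second. Neither number is congruent to $9$ modulo $8$.
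\end{proof}

\section{Nearby Curves and Two-Cycles}

We now turn to constructions. Let $R=P/Q$ be a real rational map of degree five on $\PP^1$. A \emph{$2$-cycle} is a pair of distinct points that are exchanged by $R$. It is \emph{real} if both points are real, and \emph{conjugate} if they are complex conjugate. A general map has ten $2$-cycles. We are interested in maps for which several of these have collapsed onto fixed points.

Let $\theta$ be a real analytic coordinate centered at a real fixed point with multiplier $R'=-1$. Write a nearby pair of points as $\theta=\varphi\pm d$, and put $\Delta=d^2$. In this coordinate, set
\[
\Psi(\varphi,d)\;=\;R(\varphi+d)-(\varphi-d)\;=\;\Psi_0(\varphi,\Delta)+d\,\Psi_1(\varphi,\Delta).
\]
For $\Delta\neq0$, the pair is a $2$-cycle exactly when $\Psi_0=\Psi_1=0$. Since $\partial_\varphi\Psi_0(0,0)=-2$, we can solve $\Psi_0=0$ for $\varphi$. Substituting into $\Psi_1$ gives an analytic function $E(\Delta)$ with $E(0)=0$. It is not identically zero, because $R\circ R$ is not the identity. The same recipe defines $E$ for all maps near~$R$.

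Consider several such fixed points, with functions $E_1,\ldots,E_m$. We call them \emph{flexible of orders} $j_1,\ldots,j_m$ if the first $j_i$ Taylor coefficients of $E_i$, for $i=1,\ldots,m$, vanish at $R$ and have linearly independent differentials on the space of real maps of degree five.

To test this condition, let $\delta R$ be a first order variation of $R$, and put $f=\delta R/(R'-1)$ in the coordinate $\theta$. Along the curve $\Psi_0=0$, we have
\begin{equation}\label{eq:variation}
\delta E\;=\;(\text{unit})\cdot\frac{f(\varphi+d)-f(\varphi-d)}{d},
\end{equation}
where the unit does not depend on $\delta R$. Indeed, put $a_\pm=\delta R(\varphi\pm d)$ and $b_\pm=R'(\varphi\pm d)-1$. Then $a_\pm=\delta\Psi_0\pm d\,\delta\Psi_1$ and $b_\pm=\partial_\varphi\Psi_0\pm d\,\partial_\varphi\Psi_1$, so $a_+b_--a_-b_+=2d\,\partial_\varphi\Psi_0\cdot\delta E$.

\begin{proposition}\label{prop:cycles}
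Suppose that $R$ has flexible fixed points whose orders add up to $j$. Suppose also that $R$ has $10-j$ distinct $2$-cycles, of which exactly $a$ are real and exactly $b$ are conjugate. Then $(a+i_t,\;i_p,\;b+i_m)$ is realizable for all nonnegative integers with $i_t+i_p+i_m=j$.
\end{proposition}

\begin{proof}
After a real change of coordinate, none of the given points is $\infty$. Then $Q$ is nonzero at all of them. For real cubics $N=(N_0,N_1,N_2,N_3)$ and small $\varepsilon>0$, let $C_2$ be the curve
\[
x_i(w)=w^i+\varepsilon N_i(w),\qquad i=0,1,2,3.
\]
The cubics \eqref{eq:f} satisfy $f_1=q(w)+\varepsilon L$ and $f_2-wf_1=\varepsilon K$, where
\[
L=N_2-sN_1+pN_0,\qquad K=N_3-sN_2+pN_1-wL .
\]
Let $r=(w-w_1)(w-w_2)$. The condition $r\mid f_1$ is a linear system for $(s,p)$. For small $\varepsilon$ it determines $q$ as an analytic function of $(r,N,\varepsilon)$, with $q=r$ at $\varepsilon=0$. With this choice of $q$, the line $\ell(q)$ contains the points $w_1,w_2$ of $C_2$ exactly when $r\mid K$.

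At $\varepsilon=0$ we have $K(w_1)=P_N(w_1)-w_2\,Q_N(w_1)$, where
\[
P_N=N_3-2wN_2+w^2N_1,\qquad Q_N=N_2-2wN_1+w^2N_0 .
\]
The linear map $N\mapsto(P_N,Q_N)$ is onto the space of pairs of quintics. Indeed, on its kernel we have $N_2=2wN_1-w^2N_0$ and $N_3=3w^2N_1-2w^3N_0$. This forces $\deg N_1\le2$, $\deg N_0\le1$ and one more linear condition, so the kernel has dimension $4=16-12$. Choose $N^0$ with image $(P,Q)$. The map $N\mapsto P_N/Q_N$ is a submersion at $N^0$.

Each of the given $2$-cycles is an isolated solution of $K(w_1)=K(w_2)=0$ at $(N,\varepsilon)=(N^0,0)$. It therefore gives an isolated point of $\Sigma_1\cap\Sigma_2$ for all nearby $(N,\varepsilon)$ with $\varepsilon>0$.

Next consider one of the fixed points, say $z_0$, of order $j_i$. Let $w_1,w_2$ have the coordinates $\varphi\pm d$. At $\varepsilon=0$, the function $K(w_1)$ is a unit times the function $\Psi$ of the map $P_N/Q_N$. Divide $K(w_1)$ by this unit for all $\varepsilon$, take even and odd parts in $d$, and eliminate $\varphi$ as before. We obtain a real analytic function $E_i(\Delta;N,\varepsilon)$ that extends $E_i$. Its small nonzero roots give isolated points of $\Sigma_1\cap\Sigma_2$, and real roots give real lines.

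Fix distinct nonzero real numbers $\beta_1,\ldots,\beta_{j_i}$. Form the divided differences of $E_i$ at $\varepsilon\beta_1,\ldots,\varepsilon\beta_\nu$, for $\nu=1,\ldots,j_i$. They are analytic in $(N,\varepsilon)$, and at $\varepsilon=0$ they are the first $j_i$ Taylor coefficients. Do this at every fixed point. By flexibility and the Implicit Function Theorem, there is a real $N(\varepsilon)\to N^0$ at which all these divided differences vanish. So all the numbers $\varepsilon\beta_\nu$ are roots.

We determine the types of the resulting lines. We have $\disc(r)=U\Delta$, where $U$ is analytic with value $U_0>0$ at the fixed point. The quadric $q$ equals $r$ minus $\varepsilon$ times the remainder of $L$ modulo $r$. For $q=(w-z_0)^2$ and $N=N^0$, we have $L(z_0)=Q(z_0)$. Hence, at the root $\Delta=\varepsilon\beta_\nu$,
\[
\disc(r)=\varepsilon\bigl(U_0\beta_\nu+o(1)\bigr),\qquad
\disc(q)=\varepsilon\bigl(U_0\beta_\nu+4Q(z_0)+o(1)\bigr).
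\]
The two distinct numbers $0$ and $-4Q(z_0)/U_0$ cut the real line into three open intervals. The line is minimally, partially or totally real according to whether $\beta_\nu$ lies in the left, middle or right interval. We can thus prescribe the types of all $j$ lines.

We have found ten distinct isolated common secants. By Lemma~\ref{lem:stable} there are no other isolated points, so each $2$-cycle gives exactly one line. That line is totally real for a real cycle, minimally real for a conjugate cycle, and non-real otherwise. Lemma~\ref{lem:stable} now shows that the triple is realizable.
\end{proof}

\begin{example}\label{ex:eight}
The triples $(1,0,7)$ and $(1,1,6)$ come from the map
\[
R(z)\;=\;\frac{z\,(53+59z^2-12z^4)}{6+53z^2+41z^4}.
\]
It fixes $\pm1$, with multiplier $-1$. Its variations are $\delta R=T/Q^2$, where $T$ is any polynomial of degree at most ten. The values $f'(1)$ and $f'(-1)$ can therefore be chosen freely. By \eqref{eq:variation}, the two fixed points are flexible of orders $1,1$.

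The pair $\{z,-z\}$ is a $2$-cycle if $59+112z^2+29z^4=0$. Both solutions for $z^2$ are negative, so we get two conjugate cycles. Next, consider a pair $\{z,z'\}$ with product $p$ and ratio $\xi=z/z'$. Then $z^2=p\xi$, and $R(z)=z'$ becomes
\[
12p^2\xi^3+(41p^2-59p)\,\xi^2+53(p-1)\,\xi+6=0 .
\]
This cubic equals $(\xi^2-\lambda\xi+1)(12p^2\xi+6)$ for
\[
(p,\lambda)\;=\;\bigl(\tfrac32,\tfrac1{12}\bigr),\quad \bigl(2,-\tfrac56\bigr),\quad \bigl(-\tfrac1{12},\tfrac{115}{12}\bigr).
\]
The quadratic factor vanishes at both $\xi$ and $1/\xi$. Hence the roots of $z^2-sz+p$ form a $2$-cycle when $s^2=p(\lambda+2)$. The three values of $s^2$ are $25/8$, $7/3$ and $-139/144$. The first two lie between $0$ and $4p$, so they give four conjugate cycles. The third gives two cycles that are neither real nor conjugate. Proposition~\ref{prop:cycles} applies with $j=2$, $a=0$ and $b=6$.
\end{example}

\begin{example}\label{ex:ten}
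We realize all $45$ triples of sum ten with $n_t\ge2$, using the map
\[
R(z)\;=\;\frac{z\,(z^4-6z^3+4z^2-2z-1)}{-z^4+2z^3+4z^2+6z+1}.
\]
Put $z=\tan(\theta/2)$ and $t=\tan\theta$. In the angle $\theta$, our map is
\[
R(\theta)\;=\;\theta-2\arctan\frac{t+2t^2}{1+3t+t^2}.
\]
It commutes with $\theta\mapsto\theta+\pi$, and it fixes $0$ and $\pi$ with multiplier $-1$. The two real roots of $1+3t+t^2$ give two real cycles $\{\theta,\theta+\pi\}$. We claim that $0$ and $\pi$ are flexible of orders $4,4$. Proposition~\ref{prop:cycles} then applies with $j=8$, $a=2$ and $b=0$.

Put $y=\tan\varphi$, $u=\tan d$ and $v=u^2$. At $\theta=0$, the function $\Psi$ is a unit times
\[
(1-uy)^2\bigl(u(1+3t+t^2)-t-2t^2\bigr),\qquad\text{where } t=\frac{y+u}{1-uy}.
\]
The even part of this expression in $u$, and its odd part divided by $u$, are
\[
v(1+y-3y^2)-y(1+2y)\qquad\text{and}\qquad v(1-3y+y^2)-y(1-2y).
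\]
Eliminating $v$ leaves $-4y^4$. So $E$ vanishes to order four, and the ring $\mathcal A=\RR\{\Delta\}/(E)$ equals $\RR[y]/(y^4)$, with $v=y+y^2+2y^3$.

In the angle $\theta$, the variations of $R$ are $T/(P^2+Q^2)$, where $T$ is any polynomial in $z$ of degree at most ten. Moreover,
\[
R'(\theta)-1=\frac{-2(1+z^2)^5\,\omega}{P^2+Q^2},\qquad \omega=\cos^2\theta+4\cos\theta\sin\theta+5\sin^2\theta .
\]
Thus $\omega f$ can be any trigonometric polynomial of degree at most five. By symmetry, it suffices to show that \eqref{eq:variation} maps onto $\mathcal A$ in each of the two cases $f(\theta+\pi)=\pm f(\theta)$.

For the minus sign, take $f=\sin\theta,\,-\cos\theta,\,\sin3\theta,\,-\cos3\theta$. We divide $f(\varphi+d)-f(\varphi-d)$ by $2\sin d\cos\varphi$, and we use
\[
\frac{\sin 3d}{\sin d}=\frac{3-v}{1+v}=3-4y-4y^3\quad\text{in }\mathcal A .
\]
The results form a basis of $\mathcal A$:
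\[
1,\qquad y,\qquad 3-4y-12y^2+12y^3,\qquad 9y-12y^2-12y^3 .
\]

For the plus sign, take the real and imaginary parts of $f=1/(1-ct)$, with $c=i$ and $c=-2+i$. In both cases $\omega f$ is a trigonometric polynomial of degree at most four. The numbers $t_\pm=\tan(\varphi\pm d)$ satisfy
\[
t_++t_-=2y+2y^2+2y^3,\qquad t_+t_-=-y-2y^3\quad\text{in }\mathcal A .
\]
Up to the constant $c$ and a fixed real unit, \eqref{eq:variation} is the inverse of $(1-ct_+)(1-ct_-)$. For our two values of $c$, this inverse is
\begin{align*}
&1+(-1+2i)\,y+(-3-2i)\,y^2+(1-4i)\,y^3,\\
&1+(-1-2i)\,y+(-7+6i)\,y^2+(29+8i)\,y^3 .
\end{align*}
The four real and imaginary parts are linearly independent. This proves the claim.
\end{example}

\section{Curves with a Common Symmetry}

Four triples remain to be constructed. We obtain them from pairs that are invariant under the sign change of $x_1$ and $x_3$. For such pairs, the equation of degree ten splits into smaller pieces that we can solve.

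\begin{proposition}\label{prop:symmetric}
The triples $(0,10,0)$, $(0,9,1)$, $(1,9,0)$ and $(1,8,1)$ are realizable.
\end{proposition}

\begin{proof}
Keep $C_1$ as in Section~2, and let $C_2$ be given by
\[
x_0=v(w^2+e)+cw^2,\quad x_1=\mu w(w^2+b),\quad x_2=w^2+e,\quad x_3=\mu w\bigl(u(w^2+b)-Ac\bigr),
\]
where $\mu=\sqrt{e/A}$. The six real parameters vary near the base point
\[
(u,b,v,e,A,c)=(-1,-3,-3,-1,-1,2).
\]
There, $C_2$ is the twisted cubic $(3-w^2:\,w^3-3w:\,w^2-1:\,5w-w^3)$.

We first check that $\Sigma_1\cap\Sigma_2$ is finite at the base point, and hence nearby. The quadric $x_0x_3-x_1x_2$ vanishes on $C_2$ only at $w=0,\infty,\pm\sqrt3$. None of these four points lies on $C_1$, so the curves are disjoint and the map $S$ of Section~2 is a morphism. The secant of $C_1$ through the point $w=0$ is $\ell(z^2+1/3)$. For this line, $f_1=2w^2/3$ and $f_2=4w-2w^3/3$, so it meets $C_2$ in a single reduced point. Hence $S$ is birational onto its image, and only finitely many lines of $\Sigma_1$ meet $C_2$ twice.

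Eight common secants come from the quartic
\[
\Phi(p)\;=\;p^2(p+u)(p+b)+A(1+vp)(p+e).
\]
For a root $p$ of $\Phi$, define $s$, up to sign, and the quadric $r$ by
\[
s^2=(1+vp)\Bigl(p+u-\frac{Ac}{p+b}\Bigr),\qquad
r=w^2+\frac{s\mu p\,(p+b)}{e\,(1+vp)}\,w-p .
\]
Comparing coefficients shows that the cubics \eqref{eq:f} factor as
\[
f_1=-\Bigl(s\mu w+\frac{e(1+vp)}{p}\Bigr)\,r,\qquad
f_2=\Bigl(\mu(p+u)\,w+\frac{se}{p}\Bigr)\,r .
\]
At the base point, $\Phi=(p-1)^4$ and $s^2=2$. Suppose that $\Phi$ has four distinct real roots near $1$. Then $s$ is real, $z^2-sz+p$ has non-real roots, and $r$ has real roots because its constant term is negative. We obtain eight distinct partially real secants.

The partial derivatives of $\Phi$ with respect to $b,v,A,e$ at the base point are
\[
p^2(p-1),\qquad -p(p-1),\qquad (1-3p)(p-1),\qquad 3p-1 .
\]
They are linearly independent. So $\xi=u+1$, $\gamma=c-2$ and the four lower coefficients of $\Phi$ are local coordinates on our parameter space. On the surface where $\Phi=(p-1)^4$, we have to first order
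\[
b=-3-\xi,\qquad v=-3+\xi,\qquad e=-1+\xi,\qquad A=-1-\xi .
\]

We now find the other two secants, for parameters on that surface. The line through the points $w=\pm\sqrt\eta$ of $C_2$ belongs to $\Sigma_1$ if $x_0x_3=x_1x_2$ at these points. It is then $\ell(\zeta z^2-1)$, where $\zeta=x_0/x_2=x_1/x_3$. The condition on $\eta$ is the quadratic equation
\[
\bigl(v(\eta+e)+c\eta\bigr)\bigl(u(\eta+b)-Ac\bigr)-(\eta+b)(\eta+e)=0 .
\]
Its leading coefficient is $W=u(v+c)-1$, which equals $-2\xi-\gamma$ to first order. At the base point the equation is $12-4\eta=0$.

For small $W\ne0$, one root is large, of size about $4/W$, and it has $\zeta$ close to $-1$. This secant is partially real if $W>0$ and minimally real if $W<0$.

The other root is $\eta=3+h$ with $h$ small. To first order, the two expressions for $\zeta$ are $(3\gamma-\xi-h)/2$ and $(h-\xi)/2$. Hence $\zeta=(3\gamma-2\xi)/4$ to first order. This secant is totally real if $\zeta>0$ and partially real if $\zeta<0$.

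The linear forms $-2\xi-\gamma$ and $3\gamma-2\xi$ are independent. So all four sign patterns of $(W,\zeta)$ occur arbitrarily close to the base point. Fix one of them, and then perturb $\Phi$ slightly so that its roots become real and distinct. The signs are preserved, and we obtain the four triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $95$ admissible triples of sum at most eight. By \cite[Theorem 1.6]{AFH}, all but $(1,0,7)$ and $(1,1,6)$ are realizable. These two are realized in Example~\ref{ex:eight}.

There are $66$ triples of sum ten. The $45$ with $n_t\ge2$ are realized in Example~\ref{ex:ten}. The four with $n_t\le1$ and $n_m\le1$ are realized in Proposition~\ref{prop:symmetric}. The other $17$ satisfy \eqref{eq:forbidden}, and Proposition~\ref{prop:obstruction} excludes them.

Finally, every admissible triple with $n_m\ge9$ satisfies \eqref{eq:forbidden}, while $(2,0,8)$ is realizable.
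\end{proof}

\section{What Remains?}

We have determined all possible counts of the three types of real common secants. The only restriction beyond parity comes from the arrangement of the eleven ovals of a maximal plane sextic. Our arguments leave the following finer questions open.

\begin{enumerate}
\item A partially real secant has its real points either on $C_1$ or on $C_2$. Which quadruples occur when these two kinds are counted separately?
\item For a general pair, the real common secants are pairwise disjoint. Which isotopy types of ten lines in $\PP^3_\RR$ arise? Identity \eqref{eq:res} restricts their linking numbers.
\item How many connected components does the space of general real pairs with a given triple have? Which components contain pairs of arbitrarily close curves?
\item Is there an analogue of Proposition~\ref{prop:obstruction} for two real rational space curves of higher degree?
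\end{enumerate}

\end{document}
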